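# Benign Overfitting in ReLU Networks at Nearly Linear Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-layer ReLU networks trained by gradient descent on the logistic loss. The data come from an anisotropic Gaussian mixture with a constant fraction of flipped labels. Existing proofs of benign overfitting in this setting need nearly orthogonal data, which for isotropic noise forces the dimension $d$ to be at least quadratic in the sample size $n$. We show that $d$ of order $n\log n$ is enough. For sufficiently small steps and initialization, the network fits every training label. Its test error exceeds the noise rate by an exponentially small term, whose exponent is optimal in the isotropic case. The proof determines which neurons fit which observations throughout training. For leaky activations we also remove the logarithm and allow any width and initialization.

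## 1. Introduction

Neural networks can fit noisy labels exactly and still predict well. The standard model for studying this effect outside the kernel regime is a two-layer network trained on two noisy clusters [6, 14]. For the ReLU activation, the available analyses assume that each observation has a squared norm larger than the sum of its absolute inner products with all the others. This requires $d\gtrsim n^2$, while linear classifiers need only nearly linear dimension. We show that the quadratic requirement is unnecessary.

### 1.1. Statement of the problem

We observe $n\ge2$ independent copies $(x_i,y_i)$ of a pair $(x,y)$, where
$$x=\tilde y\mu+z,\qquad z\sim\mathcal N(0,\Sigma).$$
Here $\mu\in\mathbb R^d$, $\Sigma$ is positive definite, and $\tilde y$ is a uniform sign independent of $z$. Independently of these, the label is *flipped* ($y=-\tilde y$) with probability $\eta$ and *clean* ($y=\tilde y$) otherwise.

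The network is
$$f_W(x)=\frac1m\sum_{j=1}^{2m}a_j\,\sigma(w_j\cdot x),\qquad \sigma(u)=\max(u,0),$$
with $a_j=1$ for $j\le m$ and $a_j=-1$ for $j>m$. Let $\ell(u)=\log(1+e^{-u})$ and $g=-\ell'$, so that $g(u)=1/(1+e^u)$. Gradient descent on $\mathcal L(W)=\sum_i\ell(y_if_W(x_i))$ with step size $mh$ reads
$$w_j^{k+1}=w_j^k+h\,a_j\sum_{i=1}^n g\big(y_if_{W^k}(x_i)\big)\,\sigma'(w_j^k\cdot x_i)\,y_ix_i,\tag{1}$$
where $\sigma'(u)=\mathbf 1\{u>0\}$. We start from $w_j^0=\omega\xi_j$, with independent $\xi_j\sim\mathcal N(0,I_d)$.

The test error is $\mathcal R(W)=\mathbb P_{(x,y)}(yf_W(x)\le0)$. We ask how large $d$ must be for (1) to fit all the labels while $\mathcal R$ stays close to $\eta$.

### 1.2. Notation and definitions

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|w\|_\Sigma^2=w^\top\Sigma w$. Weight matrices carry the inner product $\langle W,V\rangle=\frac1m\sum_jw_j\cdot v_j$ and its norm. The matrices $X$ and $Z$ have rows $x_i$ and $z_i$, and $K=XX^\top$. Our conditions involve
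$$\kappa=\frac{n\|\mu\|^2}{\operatorname{Tr}\Sigma},\qquad \rho=\frac{n\|\mu\|^4}{\|\Sigma\|_F^2+n\|\Sigma\|^2+n\|\mu\|_\Sigma^2},\qquad L=\log(md).$$
If $\Sigma=I_d$, $d\ge n$ and $\kappa\le1$, then $\rho$ is within a factor $3$ of $n\|\mu\|^4/d$. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

### 1.3. Related work

Chatterji and Long [3] proved benign overfitting for linear classifiers on noisy mixtures by bounding the ratios between the losses of different observations. Frei, Chatterji and Bartlett [6] extended this method to smooth leaky networks, and Xu and Gu [14] extended it to the ReLU. George et al. [4] treated ReLU networks with the hinge loss. All of these results use near-orthogonality. Kornowski, Yehudai and Shamir [10], working with ReLU networks on a related distribution, list subquadratic dimension as an open problem.

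Two papers go beyond near-orthogonality for *leaky* activations. Karhadkar et al. [9] need only $d\gtrsim n$, for the hinge loss and a strong signal. Hashimoto [7] treats the exponential loss without label noise. The table gives the main requirements when $\Sigma=I_d$.

| | Activation | Loss | Requirement |
|---|---|---|---|
| [6] | smooth leaky | logistic | $d\gtrsim n\Vert\mu\Vert^2+n^2\log n$ |
| [14], [4] | ReLU | logistic, hinge | $d$ at least quadratic in $n$ |
| [9] | leaky | hinge | $d\gtrsim n$ and $\Vert\mu\Vert^2\gtrsim d/(\eta n)$ |
| [7] | leaky | exponential | $\eta=0$, and $d\gtrsim n^2$ or $\Vert\mu\Vert^2\gtrsim\sqrt{nd}$ |
| Theorem 2.1 | ReLU | logistic | $d\gtrsim n\Vert\mu\Vert^2$ and $n\Vert\mu\Vert^4\gtrsim dL$ |
| Theorem 4.1 | leaky | logistic | $d\gtrsim n\Vert\mu\Vert^2$ and $n\Vert\mu\Vert^4\gtrsim d$ |

A leaky neuron receives a gradient from every observation. A ReLU network can instead lose an observation altogether, if all the neurons of its class become inactive on it. Excluding this requires control of each observation at each step.

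We use several known tools. The leave-one-out formula for dual coefficients appears in the study of support vectors by Hsu, Muthukumar and Xu [8]. Minsker, Ndaoud and Shen [12] applied it to anisotropic mixtures at dimension $n\log n$. Leave-one-out trajectories were used for gradient methods by Ma et al. [11]. Reducing training to a convex problem once the activations are known appears in [13, 7].

### 1.4. Contribution

- We prove benign overfitting for ReLU networks in dimension $d\asymp n\log n$, for every noise rate up to $2/5$. The theorem allows a general covariance matrix.
- We give a matching lower bound on the error exponent for isotropic noise.
- We show that each neuron is active, at every step $k\ge1$, on all the clean observations of its class. Among the flipped observations of its class, it is active exactly on those that activated it initially.
- For leaky activations we obtain the same error bound with no logarithmic factor in the assumptions.

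## 2. Benign overfitting: the ReLU case

**Theorem 2.1.** *There are absolute constants $C_0,C,c>0$ with the following property. Assume that*
$$\eta\le\tfrac25,\qquad m\ge C_0\log n,\qquad n\ge C_0L,\qquad \kappa\le1/C_0,\qquad \rho\ge C_0L.$$
*Then there is $h_0=h_0(n,m,\mu,\Sigma,\eta)>0$ such that, with probability at least $1-1/n$, the following statements hold for all $0<h\le h_0$, $0<\omega\le h_0h$ and $k\ge md$.*

1. *$y_if_{W^k}(x_i)>0$ for every $i$. Moreover, $\mathcal L(W^k)\to0$ as $k\to\infty$.*
2. *$\mathcal R(W^k)\le\eta+e^{-c\rho}$.*
3. *If $\Sigma=I_d$, then also $\mathcal R(W^k)\ge\eta+e^{-C\rho}$.*

For $\Sigma=I_d$, the conditions on $\kappa$ and $\rho$ hold as soon as
$$C\sqrt{dL/n}\le\|\mu\|^2\le d/(Cn).$$
For polynomial width, this range is nonempty already when $d$ is a large constant times $n\log n$. The excess error is then polynomially small in $n$.

The exponent $\rho$ is the one obtained by Cao, Gu and Belkin [2] for the linear maximum margin classifier. For isotropic noise it is minimax optimal up to a constant; see [5] and the discussion of Theorem 3.1 in [6]. In particular, the condition on $\rho$ is necessary up to the factor $L$.

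The theorem has two limitations. First, it concerns the small-step regime. As in [6], the initialization is small relative to the step, but unlike [6] we give no polynomial lower bound on $h_0$. This restriction comes only from Proposition 3.1. Second, we do not determine whether the logarithmic factor is needed for the ReLU.

## 3. Activation patterns along training

Rescaling $x$, $w$ and $h$ does not change the network outputs, so from now on we take $\operatorname{Tr}\Sigma=1$. Then $\|\mu\|^2=\kappa/n$. We set
$$\varepsilon^2:=\kappa^2/\rho=n\big(\|\Sigma\|_F^2+n\|\Sigma\|^2+n\|\mu\|_\Sigma^2\big)\ge n/d.\tag{2}$$
The assumptions of Theorem 2.1 are in force throughout this section. Define
$$I_j=\{i:\xi_j\cdot x_i>0\},\qquad S_j=\{i:\ y_i=a_j,\text{ and $i$ is clean or }i\in I_j\}.$$
We call $W$ *regular* if, whenever $y_i=a_j$, the number $w_j\cdot x_i$ is positive for $i\in S_j$ and negative for $i\notin S_j$.

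**Proposition 3.1.** *There is $h_0>0$ such that, with probability at least $1-C/n^2$, the iterates $W^1,\dots,W^{md}$ are regular for all $0<h\le h_0$ and $0<\omega\le h_0h$.*

During these steps, observations of the opposite class may switch a neuron on and off repeatedly, so the trajectory need not be stable under deletion of an observation. The proof uses instead that the limiting trajectory depends on the neuron's own class only through two sample means.

For later steps we introduce
$$\widetilde M_i(W)=\frac1m\Big(\sum_{j:\,i\in S_j}w_j\cdot x_i-\sum_{j:\,a_j\ne y_i}\sigma(w_j\cdot x_i)\Big),\qquad\widetilde{\mathcal L}(W)=\sum_i\ell(\widetilde M_i(W)).$$
Each $\widetilde M_i$ is concave, so $\widetilde{\mathcal L}$ is convex. At a regular $W$ we have $\widetilde M_i(W)=y_if_W(x_i)$, and (1) is a subgradient step of size $h$ for $\widetilde{\mathcal L}$.

Let $p$ solve $p'=g(p)$ with $p(0)=0$, and put $q=p'$. Thus $p(t)$ grows like $\log t$.

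**Proposition 3.2.** *With probability at least $1-C/n^2$, there is a continuously differentiable path $V(t)$ with $V(0)=0$ such that, for all $t\ge0$ and all $i,j$:*

- *(a) $V'\in-\partial\widetilde{\mathcal L}(V)$ and $\|V'\|\le C\sqrt n\,q$;*
- *(b) $\widetilde M_i(V)\ge p/3$ and $g(\widetilde M_i(V))\le3q$;*
- *(c) $v_j\cdot x_i\ge p/2$ if $i\in S_j$, while $v_j\cdot x_i\le-\kappa p/20$ if $i\notin S_j$ and $\tilde y_i\ne a_j$;*
- *(d) $\kappa p/20\le a_jv_j\cdot\mu\le\kappa p$ and $\|v_j\|_\Sigma\le C\varepsilon p$.*

Along this path, each neuron stays orthogonal to the flipped observations of the opposite class. Convexity then lets gradient descent follow the path for all time.

**Proposition 3.3.** *For $h_0$ small enough, the following holds with probability at least $1-C/n^2$, for all $0<h\le h_0$ and $0<\omega\le h_0h$. Every $W^k$ with $k\ge1$ is regular, and*
$$\max_j\|w_j^k-v_j(kh)\|\le C\varepsilon\,p(kh)\qquad\text{for all }k\ge md.$$

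## 4. Benign overfitting: the leaky case

Let now $\sigma(u)=\max(u,\gamma u)$ with $0<\gamma\le1$, and take any value $\sigma'(0)\in[\gamma,1]$ in (1). No observation can be lost, and spectral estimates suffice.

**Theorem 4.1.** *There are $C_0,c>0$, depending only on $\gamma$, with the following property. Assume that $\eta\le1/C_0$, $\kappa\le1/C_0$ and $\rho\ge C_0$. Then, with probability at least $1-C_0e^{-cn}$, for every $m\ge1$, every $W^0$ and every $0<h\le1/(C_0\operatorname{Tr}\Sigma)$, we have $\mathcal L(W^k)\to0$ and*
$$\mathcal R(W^k)\le\eta+2e^{-c\rho}\qquad\text{for all sufficiently large }k.$$

For isotropic noise this is the bound of [6], without the conditions $d\gtrsim n^2\log n$ and $\|\mu\|^2\gtrsim\log n$. It applies to signals weaker than those for which [9] proves benign overfitting.

## Appendix A. Proofs for the ReLU case

Fix a sufficiently small absolute constant $\delta>0$. The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $\delta$. Taking $C_0$ large, we may assume that
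$$\kappa\le\delta,\qquad\varepsilon\sqrt L\le\delta\kappa,\qquad L\le\delta^2n,\qquad\log n\le\delta^2m.\tag{3}$$
By (2), $d\ge n$, so $L\ge\log(mn)$. All deterministic estimates below are made on the events of Lemmas D.1 and D.2.

Changing the signs of $\mu,\tilde y_i,y_i$ and $a_j$ exchanges the two classes of neurons and leaves the dynamics unchanged. We therefore give the arguments for $j\le m$. Write
$$P=\{i:y_i=1\},\qquad N=\{i:y_i=-1\}.$$
Let $P_c,P_f$ be the clean and flipped parts of $P$, and let $N_c,B$ be those of $N$. Thus $\tilde y_i=1$ on $P_c\cup B$ and $\tilde y_i=-1$ on $P_f\cup N_c$.

### A.1. Proof of Proposition 3.1

Fix $j\le m$ and define
$$\hat w^1=\sum_{i\in I_j}y_ix_i,\qquad\hat w^{k+1}=\hat w^k+\sum_{i\in S_j}x_i-\sum_{l\in A_k}x_l,\qquad A_k=\{l\in N:\hat w^k\cdot x_l>0\}.$$
Split $S_j$ into $\Gamma_1=P\cap I_j$ and $\Gamma_2=P_c\setminus I_j$. Each has at least $n/10$ elements. We have $\hat w^k=X^\top\beta^k$, where $\beta^k$ equals $k$ on $\Gamma_1$, $k-1$ on $\Gamma_2$ and $0$ on $P\setminus S_j$. On $N$ we have $\beta^k_l=-c_l^k$, for integers $0\le c_l^k\le k$ that are nondecreasing in $k$.

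**Control of the signal.** If $l\in A_k$, then $(K\beta^k)_l>0$, that is, $c_l^k<((K-I)\beta^k)_l$. Since $\|K-I\|\le2\kappa$ and $\|\beta^k\|\le k\sqrt n$, we get
$$\sum_{l\in A_k}c_l^k\le2\kappa nk.$$
The quantity $\sum_lc_l^k(c_l^k-1)$ vanishes at $k=1$ and increases at step $k$ by twice this sum. It is therefore at most $2\kappa nk^2$. By Cauchy–Schwarz,
$$\sum_{l\in B}c_l^k\le|B|+\sqrt{2\kappa}\,nk.$$
Also $\sum_{l\in N_c}c_l^k\ge|N_c\cap I_j|$. For $k\ge2$, Lemma D.2 now gives
$$\frac1n\sum_l\tilde y_l\beta_l^k\ge\frac{k(1-\eta)}2-\frac{k\eta}4-\frac\eta2-C\sqrt\delta\,k\ge k\Big(\frac{1-2\eta}2-C\sqrt\delta\Big).$$
The last bound also holds for $k=1$, directly from Lemma D.2. Since $\eta\le2/5$, Lemma D.1 yields
$$\kappa k/11\le\mu\cdot\hat w^k\le2\kappa k,\qquad\|\hat w^k\|_\Sigma\le C\varepsilon k.\tag{4}$$

**Control of the noise.** Condition on the labels and on $\xi_j$. Write
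$$z_l=\zeta_le+z_l^\perp,\qquad\zeta_l=\frac{\xi_j\cdot z_l}{\|\xi_j\|_\Sigma},\qquad e=\frac{\Sigma\xi_j}{\|\xi_j\|_\Sigma}.$$
The $\zeta_l$ are standard normal and determine $I_j$. The $z_l^\perp$ are i.i.d. centered Gaussian vectors, independent of the $\zeta_l$, with covariance at most $\Sigma$. Moreover, $|e\cdot w|\le\|w\|_\Sigma$ for every $w$.

Condition further on all the $\zeta_l$, on $(z_l^\perp)_{l\in N}$, and on the means of $z^\perp$ over $\Gamma_1$ and over $\Gamma_2$. This determines the entire sequence $(\hat w^k)$.

For $i\in\Gamma_r$, let $\bar z_i$ be the mean of $z$ over $\Gamma_r$. For $i\in P\setminus S_j$, put $\bar z_i=0$. Gaussian residuals are independent of the sample mean, so $z_i^\perp-\bar z_i^\perp$ is conditionally a centered Gaussian vector with covariance at most $\Sigma$. Apply the Gaussian tail bound to its inner product with $\hat w^k$, and also to the $\zeta_l$. With probability at least $1-C/n^2$,
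$$|(z_i-\bar z_i)\cdot\hat w^k|\le C\sqrt L\,\|\hat w^k\|_\Sigma$$
for all $j\le m$, $i\in P$ and $k\le md$. By (3) and (4), the right side is $O(\delta\kappa k)$.

The vector $\beta^k$ is constant on $\Gamma_r$, and $\|ZX^\top-I\|\le C\varepsilon$. For $i\in\Gamma_r$ it follows that
$$\bar z_i\cdot\hat w^k=|\Gamma_r|^{-1}\mathbf 1_{\Gamma_r}^\top ZX^\top\beta^k=\beta_i^k+O(\varepsilon k).$$
Hence, for every $i\in P$,
$$\hat w^k\cdot x_i=\beta_i^k+\tilde y_i\,\mu\cdot\hat w^k+O(\delta\kappa k).$$
By (4), this is positive on $\Gamma_1$, where $\beta_i^k=k$, and on $\Gamma_2$, where $\tilde y_i=1$. It is negative on $P\setminus S_j$, where $\beta_i^k=0$ and $\tilde y_i=-1$. The matrices $\widehat W^k$ formed from all the neurons are thus regular for $1\le k\le md$.

**Passage to gradient descent.** Almost surely, $(X^\top\beta)\cdot x_l\ne0$ for all $l$ and all nonzero $\beta\in\mathbb Z^n$, because each such expression is a nonzero polynomial in $X$. So $\widehat W^k$ has no zero preactivation.

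Let $h\to0$ and $\omega/h\to0$. The initial activation sets are the $I_j$ and $g(0)=1/2$, so $2W^1/h\to\widehat W^1$. Suppose that $2W^k/h\to\widehat W^k$ for some $k<md$. Then the outputs of $W^k$ tend to zero, and its activations eventually agree with those of the regular matrix $\widehat W^k$. By (1), $2W^{k+1}/h\to\widehat W^{k+1}$.

Consequently, $W^1,\dots,W^{md}$ are regular whenever $h$ and $\omega/h$ are below a positive random threshold. Choose a deterministic $h_0$ that exceeds this threshold with probability at most $n^{-2}$. ∎

### A.2. Proof of Proposition 3.2

Let $\Pi$ be the projection onto the orthogonal complement of $\{x_l:l\in B\}$. Define $\Pi_i$ in the same way with $B\setminus\{i\}$, so that $\Pi_i=\Pi$ for $i\notin B$. On the index set $P$, put
$$H=(x_i\cdot\Pi x_l)_{i,l},\qquad D_j=\operatorname{diag}(\mathbf 1_{S_j}),\qquad G=\frac1m\sum_{j\le m}D_jHD_j.$$
Let $o_i=\frac1m\#\{j:i\in S_j\}$. This equals $1$ on $P_c$ and $\frac12+O(\delta)$ on $P_f$. Lemma C.1 gives $\|G-\operatorname{diag}(o)\|\le2\kappa$, so the spectrum of $G$ lies in $[1/3,2]$.

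With $g$ acting coordinatewise, define
$$M'=G\lambda,\quad\lambda=g(M),\quad M(0)=0,\qquad v_j'=\Pi\sum_{l\in S_j}\lambda_lx_l,\quad v_j(0)=0.\tag{5}$$
Then $M_i=\frac1m\sum_{j:\,i\in S_j}v_j\cdot x_i$. The influence of the other observations on observation $i$ is
$$F_{ij}=x_i\cdot\Pi_i\sum_{l\in S_j\setminus\{i\}}\lambda_lx_l.$$
We claim that
$$\kappa q/20\le\tilde y_iF_{ij}\le2\kappa q/3\qquad\text{for all }t\ge0,\ i\le n,\ j\le m.\tag{6}$$
Let $T^*$ be the supremum of the $T\ge0$ such that $\max_{i,j}|F_{ij}|\le\kappa q$ on $[0,T)$. It suffices to prove (6) for finite $t\le T^*$, since continuity then forces $T^*=\infty$. The next four steps concern such $t$.

**Step 1: comparison of the losses.** For $i\in P$,
$$M_i'=o_iH_{ii}\lambda_i+\frac1m\sum_{j:\,i\in S_j}F_{ij}=o_i\lambda_i+O(\kappa)(\lambda_i+q).$$
Put $\tau_i=M_i+e^{M_i}-1$, so that $\tau_i'=M_i'/\lambda_i$. As long as $\lambda_i\ge q/2$, we obtain $\tau_i=(o_i+O(\delta))t$. By Lemma C.2, $M_i=p(\tau_i)$ and $\lambda_i=q(\tau_i)$. The same lemma gives
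$$\lambda_i=(1+O(\delta))q\ \text{ on }P_c,\qquad(1-C\delta)q\le\lambda_i\le2.2q\ \text{ on }P_f,\qquad M_i\ge p/3.\tag{7}$$
Here we used $1+1/0.9<2.2$ and the concavity of $p$. In particular, the condition $\lambda_i\ge q/2$ never fails.

Since $\frac{1-\eta}2-2.2\cdot\frac\eta4\ge0.08$, Lemma D.2 gives
$$(0.08-C\delta)q\le\frac1n\sum_{l\in S_j}\tilde y_l\lambda_l\le(0.5+C\delta)q.\tag{8}$$

**Step 2: deletion of one observation.** Let $G^{(i)},M^{(i)},\lambda^{(i)}$ be the same objects built without observation $i$, using the same $\xi_j$. They are independent of $z_i$, and the spectrum of $G^{(i)}$ also lies in $[1/3,2]$. On the coordinates $P\setminus\{i\}$ we have
$$M'=G^{(i)}\lambda+r,\qquad\|r\|\le C\kappa q.$$
There are three cases to check.

- If $i\in N_c$, then $r=0$.
- If $i\in P$, then $r$ is $\lambda_i$ times the off-diagonal part of the $i$th column of $G$. That part has norm at most $2\kappa$.
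- If $i\in B$, then $\Pi_i-\Pi=uu^\top$ with $u=\Pi_ix_i/\|\Pi_ix_i\|$. Writing $b=(u\cdot x_l)_{l\in P}$, we get $r=-\frac1m\sum_{j\le m}F_{ij}D_jb/\|\Pi_ix_i\|$. Here $\|b\|\le2$ and $\|\Pi_ix_i\|^2\ge1/2$.

Let $\Delta=M-M^{(i)}$ on these coordinates, and let $E^2=\Delta^\top(G^{(i)})^{-1}\Delta$. We have $-g'=g(1-g)$ and $M_l\ge0$. By (7), $-g'$ lies between $cq$ and $Cq$ on $[M_l-1,M_l+1]$. As long as $\|\Delta\|\le1$, it follows that
$$\tfrac12(E^2)'=\Delta\cdot\big(g(M)-g(M^{(i)})\big)+\Delta^\top(G^{(i)})^{-1}r\le-cqE^2+C\kappa qE.$$
Since $E(0)=0$, we get $E\le C\kappa$. So the condition $\|\Delta\|\le1$ never fails, and
$$\|\lambda-\lambda^{(i)}\|\le C\kappa q\quad\text{on }P\setminus\{i\}.\tag{9}$$

**Step 3: a fixed time.** Put
$$w=\Pi_i\sum_{l\in S_j\setminus\{i\}}\lambda^{(i)}_lx_l.$$
By Lemma C.1, $F_{ij}$ is a linear function of $(\lambda_l)_{l\ne i}$ with norm at most $2\kappa$. Thus (9) gives
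$$F_{ij}=\tilde y_i\,\mu\cdot w+z_i\cdot w+O(\kappa^2q).$$
The same lemma represents $w$ as $X^\top\beta$. Here $\beta=\lambda^{(i)}$ on $S_j\setminus\{i\}$, and the remaining coordinates have norm at most $C\kappa\sqrt n\,q$. Hence $\|\beta\|\le C\sqrt n\,q$ and
$$\sum_l\tilde y_l\beta_l=\sum_{l\in S_j}\tilde y_l\lambda_l+O(\delta nq).$$
By Lemma D.1 and (8),
$$(0.08-C\delta)\kappa q\le\mu\cdot w\le(0.5+C\delta)\kappa q,\qquad\|w\|_\Sigma\le C\varepsilon q.\tag{10}$$

Let $\mathcal T$ be the grid of spacing $1/n$ in $[0,n^{C_1}]$, where $C_1$ is an absolute integer fixed in Step 4. The vector $w$ is defined at every deterministic time and is independent of $z_i$. With probability at least $1-C/n^2$, we therefore have $|z_i\cdot w|\le C\sqrt L\|w\|_\Sigma$ for all $i,j$ and all $t\in\mathcal T$. Together with (3) and (10), this gives
$$0.08-C\delta\le\frac{\tilde y_iF_{ij}}{\kappa q}\le0.5+C\delta\qquad\text{for }t\in\mathcal T,\ t\le T^*.\tag{11}$$

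**Step 4: all times.** Let $\nu=\lambda/q$. The ratio in (11) is a linear function of $\nu$ with norm at most $2$. Step 1 gives $|\nu_l'|\le C$, so $\nu$ moves by at most $C/\sqrt n=O(\delta)$ between grid points.

For large times, put $Y=G\nu-\mathbf 1$ and $Q=\operatorname{diag}(\lambda_l(1-\lambda_l))$. From $\lambda'=-QG\lambda$ and $q'=-q^2(1-q)$ we obtain
$$Y'=-GQY+G\big((\lambda_l^2)_l-q^2\nu\big).$$
We have $Q\succeq cqI$, and the last term has norm at most $C\sqrt n\,q^2$. With $J^2=Y^\top G^{-1}Y$, this gives
$$\tfrac12(J^2)'\le-cqJ^2+C\sqrt n\,q^2J.$$
Now $J(0)\le C\sqrt n$ and $1\le(2+t)q\le2$. Gronwall's inequality yields
$$\|\nu(t)-G^{-1}\mathbf 1\|\le C\sqrt n\,(2+t)^{-c}.$$
If $C_1$ is large enough, $\nu$ therefore moves by $O(n^{-1/2})$ after time $n^{C_1}$. So (11) extends to every $t\le T^*$, which proves (6).

**Step 5: conclusion.** For $i\in S_j$ we have $v_j'\cdot x_i=H_{ii}\lambda_i+F_{ij}\ge q/2$. For $i\in(P\setminus S_j)\cup N_c$ we have $v_j'\cdot x_i=F_{ij}\le-\kappa q/20$. Integration gives (c).

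For $i\in B$ we have $v_j\cdot x_i=0$. Thus each neuron outputs zero on the entire opposite class. Once both classes of neurons have been constructed, $\widetilde M_i(V)=M_i$, and (b) follows from (7).

By Lemma C.1 and (6),
$$v_j'=\sum_{l\in S_j}\lambda_lx_l-\sum_{i\in B}\theta_{ij}x_i,\qquad\theta_{ij}=\frac{F_{ij}}{\|\Pi_ix_i\|^2}\in[0,2\kappa q].$$
Estimate (7) for the other class gives $g(\widetilde M_i(V))\ge q/2$ on $B$. Hence $\theta_{ij}/g(\widetilde M_i(V))\in[0,1]=\partial\sigma(0)$. This proves the inclusion in (a), and the norm bound follows from (7).

Finally, the calculation leading to (10) applies to $v_j'$ with no observation deleted. Integration gives (d). ∎

### A.3. Proof of Proposition 3.3

Decrease $h_0$ so that $h_0\le1/(md)$, and so that $h_0\max_j\|\xi_j\|\le1$ with probability at least $1-n^{-2}$. We show by induction on $k\ge1$ that $W^k$ is regular and
$$\|W^k-V(kh)\|^2\le Cnh^2+Cnh\int_h^{kh}q^2\le C'nh\min(kh,1).\tag{12}$$
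For $k=1$, both $W^1$ and $V(h)$ have norm $O(\sqrt n\,h)$, and Proposition 3.1 gives regularity.

Suppose that the claim holds at step $k$. By (2), $nmh\le\varepsilon^2mdh\le\varepsilon^2$. Each neuron is therefore within $C\varepsilon$ of $v_j(kh)$, and the margins differ by at most $1$. Proposition 3.2(b) gives $g(\widetilde M_i(W^k))\le3e\,q(kh)$.

Interpolate linearly between $W(kh)=W^k$ and $W((k+1)h)=W^{k+1}$. On this interval, $W'\in-\partial\widetilde{\mathcal L}(W^k)$ and $\|W'\|\le C\sqrt n\,q(t)$. Monotonicity of the subdifferential gives $\langle W'-V'(t),W^k-V(t)\rangle\le0$. Hence
$$\tfrac12\tfrac{d}{dt}\|W-V\|^2\le\langle W'-V',W(t)-W^k\rangle\le Cnhq^2.$$
This constant does not depend on those in (12), so (12) holds at step $k+1$.

If $k+1\le md$, regularity follows from Proposition 3.1. If $k+1\ge md$, put $t=(k+1)h$. Then $nmh\le\varepsilon^2\min(t,1)$, and (12) gives
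$$\max_j\|w_j^{k+1}-v_j(t)\|\le C\varepsilon\min(t,1)\le C\varepsilon p(t).$$
Since $\varepsilon\le\delta\kappa$ and $\|x_i\|\le2$, Proposition 3.2(c) shows that $W^{k+1}$ is regular. ∎

### A.4. Proof of Theorem 2.1

The events above hold together with probability at least $1-C/n^2\ge1-1/n$. Fix $k\ge md$, and write $p=p(kh)$ and $w_j=w_j^k$.

**Interpolation.** Propositions 3.2 and 3.3 give $y_if_{W^k}(x_i)\ge p/4$ for all $i$. Since $p(t)\to\infty$, statement 1 follows.

**Upper bound.** The same propositions give
$$\kappa p/30\le a_jw_j\cdot\mu\le2\kappa p,\qquad\|w_j\|_\Sigma\le C\varepsilon p.\tag{13}$$
If $a_j\tilde y\,w_j\cdot x>0$ for all $j$, then exactly the neurons with $a_j=\tilde y$ are active, so $\tilde yf_{W^k}(x)>0$. By (13), this fails with probability at most $2m\exp(-c\kappa^2/\varepsilon^2)=2me^{-c\rho}$. The factor $2m$ is absorbed because $\rho\ge C_0L$. This proves statement 2.

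**Lower bound.** After normalization $\Sigma=I_d/d$, and (2) gives $\varepsilon^2\le3n/d$. Let $u=\sum_{i\text{ clean}}y_ix_i$. Then $\|u\|^2\le2n$. Propositions 3.2(c) and 3.3 give $a_jw_j\cdot u\ge cnp$ for every $j$.

Put $s=A\kappa u/n$, with $A$ a large absolute constant, and shift the mean of the test noise to $-\tilde ys$. Under the shifted law, each $a_j\tilde y\,w_j\cdot x$ has mean at most $-\kappa p$. By (13), all of them are negative with probability at least $1/2$, and in that case $\tilde yf_{W^k}(x)<0$.

The likelihood ratio of the shift has second moment $e^{d\|s\|^2}\le e^{6A^2\rho}$. By Cauchy–Schwarz, under the original law,
$$\mathbb P(\tilde yf_{W^k}(x)<0)\ge\tfrac14e^{-6A^2\rho}.$$
Since $\mathcal R(W^k)\ge\eta+(1-2\eta)\,\mathbb P(\tilde yf_{W^k}(x)<0)$, statement 3 follows. ∎

## Appendix B. Proof of Theorem 4.1

Constants here may depend on $\gamma$. Normalize $\operatorname{Tr}\Sigma=1$, and assume that $\eta,\kappa,h,\varepsilon/\kappa\le\delta$ for a small $\delta=\delta(\gamma)$. We work on the event that Lemma D.1 holds and at most $2\delta n$ labels are flipped.

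Put $M_i^k=y_if_{W^k}(x_i)$, $\lambda^k=g(M^k)$ and $\Lambda^k=h\sum_{r<k}\lambda^r$. Then
$$w_j^k=w_j^0+a_j\sum_iA^k_{ij}y_ix_i,\qquad\gamma\Lambda_i^k\le A^k_{ij}\le\Lambda_i^k.\tag{14}$$

**Convergence of the loss.** All secant slopes of $\sigma$ lie in $[\gamma,1]$, and $\|K-I\|\le2\kappa$. Thus
$$M_i^{k+1}-M_i^k=hb_i\lambda_i^k+e_i,\qquad b_i\in[2\gamma^2,2],\qquad\|e\|\le4\kappa h\|\lambda^k\|.$$
Since $\ell''\le1/4$, each step decreases $\mathcal L$ by at least $\gamma^2h\|\lambda^k\|^2$. Hence $\lambda^k\to0$ and $\mathcal L(W^k)\to0$.

**Size of the coefficients.** Take $k$ large and set $T=\log(kh)$. We use a perceptron-type norm estimate, as in [1]. By homogeneity of $\sigma$,
$$\|W^{r+1}\|^2\le\|W^r\|^2+2h\,\lambda^r\cdot M^r+Ch^2\|\lambda^r\|^2.$$
For every real $u$, we have $ug(u)\le Tg(u)+e^{-T}$. Summing over $r<k$ gives
$$\|W^k\|^2\le\|W^0\|^2+(2T+C)\|\Lambda^k\|_1+2n.$$
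On the other hand, (14) gives $\|W^k-W^0\|\ge c\|\Lambda^k\|$. Therefore $\|\Lambda^k\|\le C\sqrt n\,T$ for large $k$.

In particular, some $r<k$ satisfies $\|\lambda^r\|_1\le CnTe^{-T}$. At that step, at least half of the margins exceed $T/2$. By (14) and $\Lambda^r\le\Lambda^k$,
$$nT/4\le\|M^r\|_1\le2\|\Lambda^k\|_1+C\kappa nT+C\sqrt n\,\|W^0\|.$$
So $\|\Lambda^k\|_1\ge cnT$ for large $k$.

**Test error.** These two bounds imply
$$\sum_i\tilde y_iy_iA_{ij}^k\ge\gamma\|\Lambda^k\|_1-2\sqrt{2\delta n}\,\|\Lambda^k\|\ge cnT.$$
For large $k$, Lemma D.1 then gives $a_jw_j^k\cdot\mu\ge c\kappa T$ and $\|w_j^k\|_\Sigma\le C\varepsilon T$. The first bound implies $\tilde yf_{W^k}(\tilde y\mu)\ge c\kappa T$. Moreover,
$$|f_{W^k}(\tilde y\mu+z)-f_{W^k}(\tilde y\mu)|\le\frac1m\sum_j|w_j^k\cdot z|,$$
and the right side has sub-Gaussian norm at most $C\varepsilon T$. Thus $\mathbb P(\tilde yf_{W^k}(x)\le0)\le2e^{-c\kappa^2/\varepsilon^2}=2e^{-c\rho}$. ∎

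## Appendix C. Auxiliary results (Algebra)

**Lemma C.1.** *Assume that $\|K-I\|\le2\kappa\le1/2$. For $A\subset\{1,\dots,n\}$, let $\Pi_A$ project onto $\{x_l:l\in A\}^\perp$.*

1. *The matrix $(x_i\cdot\Pi_Ax_l)_{i,l\notin A}$ is within $2\kappa$ of the identity in spectral norm.*
2. *If $\beta$ vanishes on $A$, then $\Pi_AX^\top\beta=X^\top(\beta-\theta)$. Here $\theta$ is supported on $A$, $\|\theta\|\le4\kappa\|\beta\|$, and*
$$\theta_i=\frac{x_i\cdot\Pi_{A\setminus\{i\}}X^\top\beta}{\|\Pi_{A\setminus\{i\}}x_i\|^2}\qquad(i\in A).$$

*Proof.* The matrix in part 1 is a Schur complement of $K$. Its inverse is a principal submatrix of $K^{-1}$, so its spectrum lies in $[1-2\kappa,1+2\kappa]$.

For part 2, the normal equations give $\theta_A=K_{AA}^{-1}K_{AA^c}\beta_{A^c}$, which implies the norm bound. Taking the inner product of the identity with $\Pi_{A\setminus\{i\}}x_i$ gives the formula for $\theta_i$. ∎

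**Lemma C.2.** *The function $p$ is increasing and concave, and $p+e^p=1+t$. Moreover, $2+t/2\le1/q(t)\le2+t$, and*
$$1\le\frac{q(s)}{q(t)}\le1+\frac{t-s}{0.9\,s}\qquad(0<s\le t).$$

*Proof.* The identity follows by integrating $(1+e^p)p'=1$. Thus $1/q=2+t-p$ has derivative $1-q\in[1/2,1]$. This gives the concavity of $p$ and the first two bounds. Also $1/q(s)\ge2+s-\log(1+s)\ge0.9s$. Combine this with $1/q(t)\le1/q(s)+t-s$. ∎

## Appendix D. Auxiliary results (Probability)

**Lemma D.1.** *Let $\operatorname{Tr}\Sigma=1$ and let $\varepsilon/\kappa$ be below a small absolute constant. With probability at least $1-6e^{-n}$, we have $\|K-I\|\le2\kappa$ and $\|ZX^\top-I\|\le C\varepsilon$. On the same event, for all $\beta\in\mathbb R^n$,*
$$\Big|\mu\cdot X^\top\beta-\frac\kappa n\sum_l\tilde y_l\beta_l\Big|+\|X^\top\beta\|_\Sigma\le\frac{C\varepsilon\|\beta\|}{\sqrt n}.$$

*Proof.* Write $Z=\Xi\Sigma^{1/2}$, where $\Xi$ has independent standard normal entries. For fixed $A\succeq0$, Bernstein's inequality and a $1/4$-net of the unit sphere of $\mathbb R^n$ give
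$$\|\Xi A\Xi^\top-(\operatorname{Tr}A)I\|\le C(\sqrt n\|A\|_F+n\|A\|)$$
with probability at least $1-2e^{-n}$. Apply this to $\Sigma$, $\Sigma^2$ and $\Sigma^{1/2}\mu\mu^\top\Sigma^{1/2}$. By (2),
$$\|ZZ^\top-I\|+\sqrt n\|Z\Sigma^{1/2}\|+\sqrt n\|Z\mu\|\le C\varepsilon.$$
The claims follow from $X=\tilde y\mu^\top+Z$, $\|\mu\|^2=\kappa/n$ and $n\|\mu\|_\Sigma\le\varepsilon$. ∎

**Lemma D.2.** *Under (3), the following hold with probability at least $1-C/n^2$.*

1. *The sets $P_c,N_c$ have size $n(1-\eta)/2+O(\delta n)$, and $P_f,B$ have size $n\eta/2+O(\delta n)$.*
2. *Each $I_j$ contains half of each of these four sets, up to $O(\delta n)$ elements.*
3. *Each observation belongs to $I_j$ for a fraction $1/2+O(\delta)$ of the neurons of either class.*

*Proof.* Part 1 is Hoeffding's inequality. Given the data, the events $\{i\in I_j\}$ are independent in $j$ and have probability $1/2$. Hoeffding's inequality and a union bound give part 3.

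For part 2, Gaussian and chi-square tail bounds give $|\xi_j\cdot\mu|\le C\sqrt{L\kappa/n}$ and $\|\xi_j\|_\Sigma^2\ge1/2$ for all $j$, with probability at least $1-C/n^2$. The second bound uses $\operatorname{Tr}\Sigma=1$ and $\|\Sigma\|_F^2\le\varepsilon^2/n$. Given such a $\xi_j$ and the labels, the events $\{i\in I_j\}$ are independent in $i$. Their probabilities are
$$\Phi\big(\tilde y_i\,\xi_j\cdot\mu/\|\xi_j\|_\Sigma\big)=\tfrac12+O(\delta),$$
where $\Phi$ is the standard normal distribution function. Hoeffding's inequality and a union bound over $j$ finish the proof. ∎
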